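\documentclass[a4paper,USenglish,thm-restate]{lipics-v2019}

\usepackage{mathtools}

\newcommand{\N}{\mathbb{N}}
\newcommand{\support}[1]{\lVert#1\rVert}
\newcommand{\preset}[1]{{}^\bullet #1}
\newcommand{\postset}[1]{{#1}^\bullet}
\newcommand{\trans}[1]{\xrightarrow{#1}}
\newcommand{\lazy}[1]{\xRightarrow{#1}}
\newcommand{\prestar}{\mathit{pre}^*}
\newcommand{\cube}{\mathcal{C}}
\newcommand{\PSPACE}{\textsf{PSPACE}}

\title{A Short Proof of the Shortening Theorem for Branching Immediate Observation Petri Nets}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the BIO Shortening Theorem}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Concurrency}
\keywords{Petri nets, immediate observation, reachability, flatness}

\nolinenumbers
\hideLIPIcs

\begin{document}

\maketitle

\begin{abstract}
Raskin, Weil-Kennedy and Esparza showed that branching immediate observation (BIO) Petri nets are locally flat and have a \PSPACE-complete reachability problem. Both facts rest on their BIO Shortening Theorem, which they prove by rebuilding decorated forests of token trajectories. We give a short, self-contained proof that uses only markings. Its main step is one backward induction along a shortest run. The bounds we obtain are smaller than the original ones, and the proof shows that a net with $n$ places needs at most $n$ accelerated steps. It also yields the \PSPACE{} bound for the many-to-many reachability and coverability problems.
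\end{abstract}

\section{Introduction}
\label{sec:introduction}

In a branching immediate observation net (BIO net), a transition replaces one token by a multiset of tokens, on the condition that some other token is present in a given place. The class was defined by Raskin, Weil-Kennedy and Esparza~\cite{RWE20}. It contains the communication-free nets~\cite{Esparza97} and the immediate observation (IO) nets~\cite{ERW19}, which come from the theory of population protocols~\cite{AAER07}. It also contains Hopcroft and Pansiot's net with a non-semilinear reachability set~\cite{HP79}. For further work on these classes see~\cite{JV22,WK23}.

The main result of~\cite{RWE20} is the BIO Shortening Theorem. It says that a reachable marking $M$ can be reached by a sequence $t_1^{k_1}\cdots t_\ell^{k_\ell}$ in which $\ell$ is bounded in terms of $M$ and the number $n$ of places, and along which markings grow at most exponentially. Local flatness and a \PSPACE{} algorithm for reachability follow at once.

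As far as we know, the argument of~\cite{RWE20} is the only one that has been given for the theorem. It unfolds a firing sequence into a forest of tokens, and classifies the nodes as \emph{cargo}, \emph{fuel} or \emph{smoke}. A Replacement Lemma, which carries most of the difficulty, rebuilds and reclassifies parts of the forest until little fuel is left. Two more lemmas remove repeated levels, and a last rebuilding of the forest bounds the number of tokens.

In this paper we prove the theorem without giving identities to tokens. There are three steps.
\begin{itemize}
\item Reading a word of transitions from right to left, we collect the places whose tokens it can erase. This set grows at no more than $n$ positions. A \emph{lazy run} may iterate the transitions at these positions, and fires each of the others once.
\item Going backwards along a shortest lazy run to $M$, we find inside each marking a \emph{core} that suffices to finish the run. A core can be larger than the next one only where the set of erasable places grows, and then only by one token; anywhere else the step could be deleted. So cores have at most $|M|+n$ tokens.
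\item No two markings of a shortest lazy run have the same core and the same erasable places. Counting such pairs bounds the length of the run.
\end{itemize}
Nothing corresponding to the Replacement Lemma is needed, because a shortest lazy run has small cores as it stands. The bound on the number of tokens needs no construction either, because a lazy run has at most $n$ iterated steps.

Several ideas come from earlier work. From~\cite{RWE20} we keep the plan of cutting a run between two points with the same bounded description, and the idea of disposing of surplus tokens at the last opportunity, once per place. Our Absorption Lemma lets extra tokens copy the moves of existing ones, as do the Boosting and Smoke Irrelevance Lemmas of~\cite{RWE20}. Jan\v{c}ar and Val\r{u}\v{s}ek~\cite{JV22} use the same device, for markings of equal support, to study structural liveness. Cores are computed by a variant of the predecessor step of the backward coverability algorithm~\cite{ACJT96}, and predecessor sets of IO protocols were described by lower and upper bounds on places in~\cite{EGMW18}. What is new is the notion of lazy run and the bound on cores. Our proof of the theorem relies on no outside result.

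Sections~\ref{sec:preliminaries} and~\ref{sec:bio} fix notation and recall BIO nets. In Section~\ref{sec:shortening} we state the theorem and draw its consequences, and in Section~\ref{sec:proof} we prove it. Section~\ref{sec:cubes} treats the many-to-many problems.

\section{Preliminaries}
\label{sec:preliminaries}

\noindent\textbf{Multisets.}
Multisets over a finite set $P$ are vectors of $\N^P$. The order $\le$ and the operations $+$, $\min$, $\max$ are taken pointwise, and $(X-Y)(p)=\max(X(p)-Y(p),0)$. We identify $p\in P$ with its unit vector, so $kp$ consists of $k$ copies of $p$. A multiset $X$ has \emph{size} $|X|=\sum_p X(p)$ and \emph{support} $\support{X}=\{p\mid X(p)>0\}$. For $E\subseteq P$ we write
\[
A\le_E X \qquad\text{if}\qquad A\le X \ \text{ and } \ A(p)=X(p) \text{ for all } p\notin E .
\]
This relation is transitive and grows with $E$. If $A\le_E X$ and $A\le Y\le X$, then $A\le_E Y$.

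\medskip\noindent\textbf{Petri nets and reachability.}
A \emph{Petri net} has a finite nonempty set $P$ of \emph{places} and a finite set $T$ of \emph{transitions}. Its \emph{markings} are the multisets over $P$, whose elements are called \emph{tokens}. Each $t\in T$ comes with two multisets $\preset{t}$ and $\postset{t}$ over $P$, and $X\trans{t}Y$ means that $\preset{t}\le X$ and $Y=X-\preset{t}+\postset{t}$. Composition gives the relation $X\trans{\sigma}Y$ for $\sigma\in T^*$. If it holds, then $\sigma$ is a \emph{firing sequence}, $Y$ is \emph{reachable} from $X$, written $X\trans{*}Y$, and every marking below $Y$ is \emph{coverable} from $X$.

\medskip\noindent\textbf{Local flatness.}
Following~\cite{LS05,RWE20}, we call a net \emph{locally $\prestar$-flat} if each marking $M$ has a language $u_1^*\cdots u_r^*$, with $u_1,\dots,u_r\in T^*$, such that all markings that can reach $M$ can do so by a word of this language.

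\section{Branching Immediate Observation Nets}
\label{sec:bio}

\begin{definition}[\cite{RWE20}]
A \emph{BIO net} is a Petri net in which each transition $t$ has the form
\[
\preset{t}=s_t+o_t,\qquad \postset{t}=D_t+o_t
\]
for a \emph{source} place $s_t$, an \emph{observed} place $o_t$, and a multiset $D_t$ of \emph{destinations}.
\end{definition}

We fix one such presentation for each $t$. The places $s_t$ and $o_t$ may coincide and may occur in $D_t$, and $D_t$ may be empty. By definition, $X\trans{t}Y$ holds exactly when $X=Z+s_t$ and $Y=Z+D_t$ for a marking $Z$ with $Z(o_t)\ge1$. The firing leaves $Z$ untouched, so for every $k\ge 1$ we have
\begin{equation}
\label{eq:block}
Z+ks_t\trans{t^k}Z+kD_t \qquad\text{whenever } Z(o_t)\ge 1 .
\end{equation}

\begin{example}
\label{ex:net}
Our running example has places $p,q,c,d$ and three transitions:
\[
\begin{array}{c|ccc}
 & \text{source} & \text{observed place} & \text{destinations}\\ \hline
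t_1 & p & c & 2q\\
t_2 & c & q & d\\
t_3 & q & d & 0
\end{array}
\]
For each $r\ge1$, the sequence $t_1^{r}\,t_2\,t_3^{2r}$ leads from $rp+c$ to $d$. The tokens in $q$ contribute nothing to the final marking, but one of them has to be observed by $t_2$.
\end{example}

\section{Shortening Theorem}
\label{sec:shortening}

In Example~\ref{ex:net} the number of firings must grow with the initial marking. The theorem therefore counts blocks of equal transitions.

\begin{definition}[\cite{RWE20}]
The \emph{accelerated length} $|\sigma|_a$ of $\sigma\in T^*$ is the least $\ell$ for which $\sigma$ can be written as $t_1^{k_1}\cdots t_\ell^{k_\ell}$ with $t_1,\dots,t_\ell\in T$.
\end{definition}

\begin{restatable}[BIO Shortening]{theorem}{ThmShortening}
\label{thm:shortening}
Consider a BIO net with $n$ places and markings $M',M$ of sizes $m',m$ with $M'\trans{*}M$. Put
\[
m_d=\max\bigl(1,\ \max_{t\in T}|\postset{t}-\preset{t}|\bigr)
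\qquad\text{and}\qquad
K=(n+1)\binom{m+2n}{n}.
\]
Then $M'\trans{\sigma}M$ for a sequence $\sigma$ such that $|\sigma|_a<K$ and every marking visited by $\sigma$ has size at most $(m'+Km_d)\,m_d^{\,n}$.
\end{restatable}

The two bounds stated in~\cite{RWE20} are $K_0=2^n(m+1)^n(n+1)^n$ and $(m'+K_0(m+n)m_d)\,m_d^{\,n}$. Both follow from ours, since $m+n\ge1$ and
\[
K\le 2^n(m+n+1)^n\le K_0 .
\]

\begin{remark}
In~\cite{RWE20} the number $m_d$ is not rounded up to $1$. This makes a difference only if $\postset{t}\le\preset{t}$ for all $t$, and then the size bound printed there is $0$, which cannot be intended: with $\preset{t}=2p$ and $\postset{t}=p$, the way from $3p$ to $p$ passes through $2p$. In such nets no firing increases the size, so $m'$ is a valid bound.
\end{remark}

\subsection{Flatness and complexity results}

We recall how the theorem is applied in~\cite{RWE20}. Numbers in the input may be written in binary.

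\begin{corollary}
\label{cor:flat}
Every BIO net is locally $\prestar$-flat. Reachability in BIO nets is \PSPACE-complete.
\end{corollary}
\begin{proof}
Let $T=\{t_1,\dots,t_r\}$. The number $K$ does not depend on $M'$, so each marking that can reach $M$ does so by a word of $(t_1^*\cdots t_r^*)^K$. To decide reachability, guess a firing sequence one transition at a time, store only the current marking, and reject if its size exceeds the bound of Theorem~\ref{thm:shortening}. This bound has polynomially many bits, so Savitch's theorem gives membership in \PSPACE. Reachability is \PSPACE-hard already for IO nets, the BIO nets with $|D_t|=1$ for all $t$~\cite{ERW19}.
\end{proof}

\section{Proof of the Shortening Theorem}
\label{sec:proof}

Throughout this section we work in a fixed BIO net with $n$ places.

\subparagraph*{Erasable places and lazy runs.}
We define the set $E(w)$ of places \emph{erasable} by a word $w\in T^*$ in the way one computes the nullable symbols of a grammar:
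\[
E(\varepsilon)=\emptyset,\qquad
E(tw)=
\begin{cases}
E(w)\cup\{s_t\} & \text{if } \support{D_t}\subseteq E(w),\\
E(w) & \text{otherwise.}
\end{cases}
\]
Given $w=t_1\cdots t_\ell$ and $0\le i\le\ell$, let $w_i=t_{i+1}\cdots t_\ell$ and $E_i=E(w_i)$. Position $i\ge1$ is a \emph{drain} if $E_{i-1}\ne E_i$. In that case
\begin{equation}
\label{eq:drain}
\support{D_{t_i}}\subseteq E_i,\qquad s_{t_i}\notin E_i,\qquad E_{i-1}=E_i\cup\{s_{t_i}\}.
\end{equation}
As $E_0\supseteq\dots\supseteq E_\ell$, there are at most $n$ drains and at most $n+1$ different sets $E_i$.

\begin{definition}
A \emph{lazy run} of length $\ell$ along $w=t_1\cdots t_\ell$ is a sequence of markings $X_0,\dots,X_\ell$ in which each step $i=1,\dots,\ell$ has the form
\[
X_{i-1}=Z_i+k_is_{t_i},\qquad X_i=Z_i+k_iD_{t_i},
\]
where $Z_i$ is a marking with $Z_i(o_{t_i})\ge1$, the integer $k_i$ is positive, and $k_i=1$ unless $i$ is a drain. We write $X_0\lazy{w}X_\ell$ if there is such a run.
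\end{definition}

Every firing sequence gives a lazy run with all $k_i=1$. Conversely, by~\eqref{eq:block}, a lazy run gives the firing sequence $t_1^{k_1}\cdots t_\ell^{k_\ell}$. Whether a position is a drain does not depend on the letters to its left. So a lazy run along $tv$ consists of an admissible first step followed by an arbitrary lazy run along $v$.

\begin{example}
\label{ex:lazy}
For the word $t_1t_2t_3$ of Example~\ref{ex:net} we get $E_3=\emptyset$, $E_2=E_1=\{q\}$ and $E_0=\{p,q\}$. The drains are $1$ and $3$, and the markings $rp+c,\ 2rq+c,\ 2rq+d,\ d$ form a lazy run.
\end{example}

Extra tokens in erasable places do no harm, because the drains remove them.

\begin{lemma}[Absorption Lemma]
\label{lem:absorption}
If $A\lazy{w}M$ and $A\le_{E(w)}X$, then $X\lazy{w}M$.
\end{lemma}
\begin{proof}
We use induction on $w$. If $w=\varepsilon$, then $X=A$. Let $w=tv$, and let the first step of the run lead from $A=Z+ks_t$ to $Z+kD_t$. By~\eqref{eq:drain} we can write $X=A+G+gs_t$, where $\support{G}\subseteq E(v)$, and $g=0$ unless the first position is a drain. Then
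\[
\text{from}\quad X=(Z+G)+(k+g)s_t \quad\text{to}\quad Y=(Z+G)+(k+g)D_t
\]
is an admissible first step. The marking $Y$ exceeds $Z+kD_t$ by $G+gD_t$, whose support lies in $E(v)$, again by~\eqref{eq:drain}. So $Y\lazy{v}M$ by induction.
\end{proof}

\subparagraph*{Shortest lazy runs have small cores.}
Assume $M'\trans{*}M$, and let $m=|M|$. Among the lazy runs from $M'$ to $M$, along all words, fix one of least length. We denote it by $X_0,\dots,X_\ell$ and its word by $w=t_1\cdots t_\ell$. Minimality is used only through the next lemma.

\begin{lemma}[Cutting Lemma]
\label{lem:cutting}
If $i<j$ and $E_i=E_j$, then no marking $A$ satisfies both $A\lazy{w_j}M$ and $A\le_{E_j}X_i$.
\end{lemma}
\begin{proof}
Otherwise $X_i\lazy{w_j}M$ by the Absorption Lemma. Since $E(w_i)=E(w_j)$, the words $w=t_1\cdots t_iw_i$ and $t_1\cdots t_iw_j$ have the same drains among their first $i$ positions. So $X_0,\dots,X_i$ extends to a lazy run to $M$ along the second word, which is shorter than $w$.
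\end{proof}

We now walk backwards from $M$ and keep only the tokens that are needed. The markings $A_i$ obtained in this way are the \emph{cores}. We make each core mark the same places as $X_i$, so that no token ever has to be added for the sake of an observation.

\begin{lemma}[Core Lemma]
\label{lem:core}
For each $0\le i\le\ell$ there is a marking $A_i$ such that
\[
\textup{(a)}\ A_i\le_{E_i}X_i,\qquad
\textup{(b)}\ \support{A_i}=\support{X_i},\qquad
\textup{(c)}\ A_i\lazy{w_i}M,\qquad
\textup{(d)}\ |A_i|\le m+|E_i|.
\]
\end{lemma}
\begin{proof}
Take $A_\ell=M$. Suppose that $i\ge1$ and that $A_i$ has been found. Dropping subscripts, write step $i$ as
\[
X_{i-1}=Z+ks,\qquad X_i=Z+kD,\qquad Z(o)\ge1 .
\]
Let $B=\min(A_i,Z)$. From $A_i\le Z+kD$ we get $A_i\le B+kD$. Let $h$ be the least \emph{positive} integer with $A_i\le B+hD$, so that $1\le h\le k$, and define
\[
A_{i-1}=B+hs .
\]
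We check the four properties for $i-1$.

\smallskip\noindent(a)
For $p\notin E_i$ we have $A_i(p)=X_i(p)\ge Z(p)$. Hence $B\le_{E_i}Z$. Moreover, either $h=k$, or $i$ is a drain and then $s\in E_{i-1}$. In both cases $B+hs\le_{E_{i-1}}Z+ks$.

\smallskip\noindent(b)
Since $\support{Z}\subseteq\support{X_i}=\support{A_i}$, we have $\support{B}=\support{Z}$. So $A_{i-1}$ and $X_{i-1}$ both have support $\support{Z}\cup\{s\}$.

\smallskip\noindent(c)
From $\support{B}=\support{Z}$ we get $B(o)\ge1$. As $h\le k$, the step from $B+hs$ to $B+hD$ is admissible at position $i$. Further, $A_i\le B+hD\le X_i$, and so $A_i\le_{E_i}B+hD$. The Absorption Lemma gives $B+hD\lazy{w_i}M$.

\smallskip\noindent(d)
Suppose first that $B\ne A_i$. The multiset $A_i-B$ is nonempty and is supported in $\support{D}$, so $|A_i-B|$ copies of $D$ cover it. Thus $h\le|A_i|-|B|$, that is, $|A_{i-1}|\le|A_i|$.

Suppose now that $B=A_i$. Then $h=1$ and $|A_{i-1}|=|A_i|+1$, so it suffices to show that $i$ is a drain. We have $A_i+D\le Z+D\le X_i$, which together with $A_i\le_{E_i}X_i$ gives $\support{D}\subseteq E_i$. Hence $s\in E_{i-1}$. If $E_{i-1}$ were equal to $E_i$, we would get
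\[
A_i=B\ \le_{E_i}\ Z\ \le_{E_i}\ Z+ks=X_{i-1},
\]
and $A_i$ would contradict the Cutting Lemma for the indices $i-1$ and $i$.
\end{proof}

\begin{example}
The run of Example~\ref{ex:lazy} is a shortest one, because all three transitions have to occur. Its cores are $A_3=d$, $A_2=q+d$, $A_1=q+c$ and $A_0=p+c$, whatever the value of $r$.
\end{example}

\subparagraph*{Counting cores and tokens.}
It remains to read off the two bounds.

\ThmShortening*
\begin{proof}
Let $\sigma=t_1^{k_1}\cdots t_\ell^{k_\ell}$ be the firing sequence of the shortest lazy run fixed above.

The $\ell+1$ pairs $(A_i,E_i)$ are distinct. Indeed, if $(A_i,E_i)=(A_j,E_j)$ with $i<j$, then $A_j\le_{E_j}X_i$ by~(a) and $A_j\lazy{w_j}M$ by~(c), contrary to the Cutting Lemma. There are at most $n+1$ different sets $E_i$. By~(d), each $A_i$ is one of the $\binom{m+2n}{n}$ markings of size at most $m+n$. Therefore $|\sigma|_a\le\ell<K$.

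A step that is not a drain is a single firing, and adds at most $m_d$ to the size of the marking. At a drain with transition $t$, we have $s_t\notin\support{D_t}$ by~\eqref{eq:drain}, so $|D_t|=|\postset{t}-\preset{t}|\le m_d$. Such a step replaces some of the tokens present at its start by at most $m_d$ tokens each, so during the step the size grows by a factor of at most $m_d$. By induction on $i$, all markings visited during the first $i$ steps have size at most $(m'+i\,m_d)\,m_d^{\,b}$, where $b$ is the number of drains among these steps. Since $i<K$ and $b\le n$, the theorem follows.
\end{proof}

\section{Many-to-many reachability and coverability}
\label{sec:cubes}

In~\cite{RWE20} the lemmas on forests have a second use: they extend the \PSPACE{} bound to sets of markings. The Core Lemma can replace them there too.

A \emph{cube} is a set $\{X\in\N^P\mid L\le X\le U\}$, given by bounds $L\in\N^P$ and $U\in(\N\cup\{\infty\})^P$ with $L\le U$. Given a net and cubes $\cube'$ and $\cube$, \emph{cube-reachability} asks whether some marking of $\cube$ is reachable from some marking of $\cube'$. \emph{Cube-coverability} asks the same with ``coverable'' in place of ``reachable''.

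\begin{theorem}[\cite{RWE20}]
For BIO nets, both cube-reachability and cube-coverability are \PSPACE-complete.
\end{theorem}
\begin{proof}
Both problems are \PSPACE-hard already for IO nets and single markings~\cite{ERW19}. Let $L',U'$ and $L,U$ be the bounds of $\cube'$ and $\cube$. Setting all entries of $U$ to $\infty$ turns coverability into reachability, so we consider only the latter.

We may assume that $\cube$ is finite. To arrange this, add a place $z$ that holds exactly one token in both cubes. For each $p$ with $U(p)=\infty$, add a transition with source $p$, observed place $z$ and no destinations, and lower $U(p)$ to $L(p)$. A firing sequence into the old cube extends to one into the new cube by deleting the surplus tokens. Conversely, omitting the new transitions from a firing sequence into the new cube leaves a firing sequence into the old one.

Let $n$ be the number of places of the resulting net, and suppose that $M'\in\cube'$ reaches $M\in\cube$. Take the core $A_0$ of a shortest lazy run from $M'$ to $M$, and put $M''=\max(A_0,L')$. Since $L'\le M''\le M'$, we have $M''\in\cube'$. Since $A_0\le M''\le M'$, we have $A_0\le_{E_0}M''$, and so $M''\trans{*}M$ by the Absorption Lemma. Finally, $|M''|\le|L'|+|M|+n$. It thus suffices to guess $M\in\cube$ and a marking $M''\in\cube'$ within this size bound. Both have polynomially many bits, and Corollary~\ref{cor:flat} and Savitch's theorem complete the proof.
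\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have derived the BIO Shortening Theorem from one extremal choice, that of a shortest lazy run, and one backward induction on markings. The bound on the accelerated length drops from $2^n(m+1)^n(n+1)^n$ to $(n+1)\binom{m+2n}{n}$, which is $2^{O(n)}$ for target markings with $O(n)$ tokens.

The proof also shows what acceleration is needed for. In the sequence $t_1^{k_1}\cdots t_\ell^{k_\ell}$ that it produces, $k_i=1$ except at the drains. There is at most one drain per place, and its iteration serves to get rid of surplus tokens in that place.

\begin{thebibliography}{10}

\bibitem{ACJT96}
P.~A. Abdulla, K.~\v{C}er\={a}ns, B.~Jonsson, and Y.-K. Tsay.
\newblock General decidability theorems for infinite-state systems.
\newblock In {\em LICS}, 1996.

\bibitem{AAER07}
D.~Angluin, J.~Aspnes, D.~Eisenstat, and E.~Ruppert.
\newblock The computational power of population protocols.
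\newblock {\em Distributed Computing}, 20(4):279--304, 2007.

\bibitem{Esparza97}
J.~Esparza.
\newblock Petri nets, commutative context-free grammars, and basic parallel processes.
\newblock {\em Fundamenta Informaticae}, 31(1):13--25, 1997.

\bibitem{EGMW18}
J.~Esparza, P.~Ganty, R.~Majumdar, and C.~Weil-Kennedy.
\newblock Verification of immediate observation population protocols.
\newblock In {\em CONCUR}, 2018. arXiv:1807.06071.

\bibitem{ERW19}
J.~Esparza, M.~Raskin, and C.~Weil-Kennedy.
\newblock Parameterized analysis of immediate observation {P}etri nets.
\newblock In {\em Petri Nets}, 2019. arXiv:1902.03025.

\bibitem{HP79}
J.~Hopcroft and J.-J. Pansiot.
\newblock On the reachability problem for 5-dimensional vector addition systems.
\newblock {\em Theoretical Computer Science}, 8:135--159, 1979.

\bibitem{JV22}
P.~Jan\v{c}ar and J.~Val\r{u}\v{s}ek.
\newblock Structural liveness of immediate observation {P}etri nets.
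\newblock {\em Fundamenta Informaticae}, 188(3):179--215, 2022. arXiv:2112.15524.

\bibitem{LS05}
J.~Leroux and G.~Sutre.
\newblock Flat counter automata almost everywhere!
\newblock In {\em ATVA}, 2005.

\bibitem{RWE20}
M.~Raskin, C.~Weil-Kennedy, and J.~Esparza.
\newblock Flatness and complexity of immediate observation {P}etri nets.
\newblock In {\em CONCUR}, 2020. arXiv:2001.09966.

\bibitem{WK23}
C.~Weil-Kennedy.
\newblock {\em Observation {P}etri Nets}.
\newblock PhD thesis, Technical University of Munich, 2023.

\end{thebibliography}

\end{document}
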